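\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Schr\"odinger--KdV system on the half-line]{A Short Proof of Local Well-Posedness for the Schr\"odinger--Korteweg--de Vries System on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cavalcante and Corcho on low regularity local well-posedness for the Schr\"odinger--Korteweg--de Vries system on the right and left half-lines. One argument covers both half-lines, all their Sobolev indices, and data of any size. The linear problems are solved by two explicit Fourier multipliers. All the bilinear estimates, including the one for the KdV equation above $H^{-3/4}$, follow from a single Cauchy--Schwarz inequality by pointwise comparison.
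\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The interaction of a complex short wave $u$ with a real long wave $v$ in a dispersive medium is modelled by the Schr\"odinger--Korteweg--de Vries (NLS-KdV) system
\begin{equation}\label{sys}
\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\\
v_t+v_{xxx}+\frac12(v^2)_x=\gamma(|u|^2)_x,
\end{cases}
\end{equation}
with $\alpha,\beta,\gamma\in\R$. For data in $H^s(\R)\times H^k(\R)$, the local theory includes the following results.
\begin{itemize}
\item Bekiranov, Ogawa and Ponce \cite{BOP} treated $s\ge0$, $k=s-\frac12$.
\item Corcho and Linares \cite{CL} reached $L^2\times H^{-3/4+}$.
\item Wu \cite{Wu} covered $s\ge0$, $k>-\frac34$, $s-2<k<\min\{4s,s+1\}$.
\item Correia, Linares and Silva \cite{CLS} and Ban, Chen and Zhang \cite{BCZ} relaxed the last condition to $s-3<k<\min\{4s,s+2\}$.
\end{itemize}

\subsection{The problems on the half-line}
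On $\R^+\times(0,T)$ the system is supplemented by
\begin{equation}\label{right}
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\quad u(0,t)=f(t),\quad v(0,t)=g(t).
\end{equation}
On $\R^-\times(0,T)$ one prescribes \eqref{right} and also
\begin{equation}\label{left}
v_x(0,t)=h(t).
\end{equation}
Cavalcante and Corcho \cite{CC} solved both problems with analytic families of boundary forcing operators, building on Colliander and Kenig \cite{CK} and Holmer \cite{Ho}. Himonas and Yan \cite{HY} later studied the system by the unified transform of Fokas. Compaan, Shin and Tzirakis \cite{CST} used the Laplace transform to obtain Wu's range on $\R^+$, for $s<\frac52$, $k<\frac72$ and $s,k\ne\frac12$. Our purpose is to prove the theorems of \cite{CC} by a much shorter route.

\subsection{Spaces for the data}
Sobolev spaces on a half-line are spaces of restrictions, with the quotient norm. Let $\mathscr H^{s,k}_+$ be the space of
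\[
(u_0,v_0,f,g)\in H^s(\R^+)\times H^k(\R^+)\times H^{(2s+1)/4}(\R^+)\times H^{(k+1)/3}(\R^+)
\]
with $v_0,g$ real, $u_0(0)=f(0)$ if $s>\frac12$, and $v_0(0)=g(0)$ if $k>\frac12$. The space $\mathscr H_-^{s,k}$ is defined in the same way, with $u_0,v_0$ given on $\R^-$ and a fifth, real component $h\in H^{k/3}(\R^+)$.

\subsection{Main result}

\begin{theorem}[\textbf{Local theory on both half-lines}]\label{main}
Let $\alpha,\beta,\gamma\in\R$ and
\begin{equation}\label{range}
0\le s<1,\qquad \max\{-\tfrac34,\,s-1\}<k<\min\{4s,\,s+1,\,\tfrac32\},\qquad s,k\ne\tfrac12 .
\end{equation}
For every $R>0$ there is $T>0$ such that, for all data of norm at most $R$ in $\mathscr H_\pm^{s,k}$, the problem on $\R^\pm$ has a distributional solution
\[
(u,v)\in C\big([0,T];H^s(\R^\pm)\times H^k(\R^\pm)\big).
\]
The map from this ball of data into this space is Lipschitz. The boundary values of $u$, $v$ and, on $\R^-$, of $v_x$ are attained as $x\to0^\pm$ in $H^{(2s+1)/4}(0,T)$, $H^{(k+1)/3}(0,T)$ and $H^{k/3}(0,T)$, respectively.
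\end{theorem}

\begin{remark}
Every index region in \cite[Theorems 1.1--1.4]{CC} lies in the set
\[
0\le s<1,\qquad \max\{-\tfrac34,s-1\}<k<4s-\tfrac12,\qquad k\le s+\tfrac12,\qquad s,k\neq\tfrac12,
\]
so Theorem \ref{main} contains all four theorems. It dispenses with their smallness assumptions and with the condition $\beta=0$ for $s>\frac12$. It also includes $L^2(\R^-)\times H^{-3/4+}(\R^-)$, which is not reached in \cite{CC}. On $\R^+$ the range \eqref{range} is already covered by \cite{CST}, and the contribution there is the proof.
\end{remark}

\subsection{On uniqueness}
As in \cite{CC}, the solution is the restriction of the unique fixed point, in a ball, of an equation posed on the whole line. No stronger uniqueness is claimed. For independence of the choice of extension on $\R^+$, see \cite{CST}.

\subsection{The method}
There are two simplifications.

First, we add the unknown to both sides of each equation. The linear operator then has the nonvanishing symbol $1+i(\tau-\phi(\xi))$ and is inverted by division. The initial datum becomes a forcing term supported in $t\le0$, and the boundary values are corrected by decaying exponentials. No fractional integrals or oscillatory kernels occur, and both equations are handled on both half-lines at once.

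Second, we attach to a three-wave interaction one quantity $Q$, the sum of the three modulations, each weighted by the relative group velocity of the other two waves. Lemma \ref{key} shows that multipliers smaller than $Q^{1/2-}$ give bounded trilinear forms. Each bilinear estimate then becomes an inequality between powers of the frequencies. There is no dyadic decomposition and no splitting according to the largest modulation.

Several ingredients are borrowed. The representation by exponentials is that of Bona, Sun and Zhang \cite{BSZ}, and taking the Laplace transform on a shifted line is classical for hyperbolic problems \cite{Kr}. An extension of mean zero across the boundary is used in \cite{CST}, and our kernel \eqref{K} is a variant of Cavalcante's rational kernel for KdV \cite{Ca}. The spaces are Bourgain's \cite{Bo}, with the low frequency correction of \cite{CK,Ho} and the temporal weights of \cite{Ho,CC}. The Cauchy--Schwarz method goes back to \cite{Bo,KPV}; see also \cite{Ta1}, and the related frequency-restricted criteria in \cite{CLS}. Versions of the bilinear estimates appear in \cite{KPV,Wu,Ho,CC,CST}, but none of them is used here. We rely only on textbook facts: Sobolev spaces and interpolation, the Paley--Wiener theorem, and the $L^6$ Strichartz inequality.

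\subsection{Organization}
Section \ref{s2} fixes the spaces. Sections \ref{s3} and \ref{s4} solve the linear problems. Section \ref{s5} contains the nonlinear estimates, and Section \ref{s6} the proof of Theorem \ref{main}.

\section{\textbf{Preliminaries}}\label{s2}

We write $\jb y=1+|y|$ and $J=\R^\pm$; the signs $\pm,\mp$ refer to this choice. The Fourier transform has kernel $e^{-i(x\xi+t\tau)}$, and $\mathcal F_x,\mathcal F_t$ are the partial transforms. The characteristic function of $\{0<t<T\}$ is $\chi_T$, and $C_b$ means bounded and continuous. The two equations are indexed by their order $m$:
\[
\begin{array}{llll}
m=2:&\quad P=-i\partial_x^2,&\quad\phi(\xi)=-\xi^2,&\quad q=s;\\[2pt]
m=3:&\quad P=\partial_x^3,&\quad\phi(\xi)=\xi^3,&\quad q=k.
\end{array}
\]
The operator $L=\partial_t+1+P$ has symbol $1+i\sigma$, where $\sigma=\tau-\phi(\xi)$. Put
\[
\rho=|1+i\tau|^{1/m},\qquad \Theta=|\xi|+\rho,\qquad \nu_j=\tfrac1m\big(q-j+\tfrac{m-1}2\big).
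\]
Thus $\nu_0$ and $\nu_1$ are the Sobolev indices of the boundary data.

Fix $(s,k)$ satisfying \eqref{range}, and let $k_+=\max\{k,0\}$ and $\kappa=\max\{-k,0\}$. Set
\[
a=\tfrac12-2\varepsilon,\qquad b=\tfrac12-\varepsilon,\qquad c=\tfrac12+\varepsilon,\qquad\theta=\tfrac12-9\varepsilon .
\]
We take $\varepsilon>0$ so small that $a>\frac12-\frac s6$ if $s>0$, and
\begin{equation}\label{theta}
\theta>\max\Big\{\frac38,\ \frac{s+\kappa}2,\ \frac{k_+}3,\ \frac{1+k_+-s}4,\ \frac{1+k-4s}2,\ \frac{1+2\kappa}5,\ \frac{2+2\kappa}7\Big\}.
\end{equation}
This is possible because each entry is less than $\frac12$ by \eqref{range}. Implicit constants may depend on $s,k,\varepsilon,\alpha,\beta,\gamma$, but not on $T$.

\subsection{Function spaces}
Let $\Pi$ be the Fourier projection onto $|\xi|\le1$, and let $W_m(\xi,\tau)=\jb\xi^q+\jb\tau^{q/m}$. The Bourgain spaces, the solution space and the space of forcing terms are given by
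\begin{gather*}
\|w\|_{X_m^{q,p}}=\|\jb\xi^q\jb\sigma^p\widehat w\|_{L^2},\qquad
\|w\|_{Z_m}=\|w\|_{X_m^{q,b}}+\|\Pi w\|_{X_m^{q,c}},\\
\|F\|_{\N_m}=\|W_m\jb\sigma^{-b}\widehat F\|_{L^2}.
\end{gather*}
Since $W_m\lesssim\jb\xi^q\jb\sigma^{|q|/m}$ and $|q|/m\le b$, we have
\begin{equation}\label{incl}
X_m^{q,0}\subset\N_m .
\end{equation}
Also, either $\frac12\le\jb\tau/\jb{\phi(\xi)}\le2$ or $\jb\sigma\gtrsim\jb\tau+\jb\xi^m$. Hence
\begin{equation}\label{W}
W_m\lesssim\jb\xi^q+\chi_{\{\jb\sigma\gtrsim\jb\xi^m\}}\jb\sigma^{\max\{q,0\}/m}.
\end{equation}

The following facts are classical; see \cite[Chapter 1]{LM} and \cite[\S\S2.9--2.10]{Tr}.

\begin{lemma}\label{sob}
\begin{enumerate}
\item[(a)] For $|\nu|<\frac12$, characteristic functions of intervals are uniformly bounded multipliers on $H^\nu(\R)$, and extension by zero is bounded from $H^\nu(\R^+)$ to $H^\nu(\R)$. For $\frac12<\nu<\frac32$, extension by zero is bounded on the subspace of functions vanishing at $0$.
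\item[(b)] The spaces $H^\nu(J)$, $-1\le\nu\le2$, form a complex interpolation scale, and there is a bounded linear extension operator $E:H^\nu(J)\to H^\nu(\R)$.
\end{enumerate}
\end{lemma}

By Lemma \ref{sob}(a), $\|\chi_T\eta\|_{H^b}\lesssim\|\eta\|_{H^b}$. By the H\"older and Sobolev inequalities, $\|\chi_T\eta\|_{L^2}\lesssim T^b\|\eta\|_{H^b}$. Interpolating and taking $\eta(t)=e^{-it\phi(\xi)}\mathcal F_xw(\xi,t)$ gives the familiar bound
\begin{equation}\label{cut}
\|\chi_Tw\|_{X_m^{q,p}}\lesssim T^{b-p}\|w\|_{X_m^{q,b}},\qquad 0\le p\le b .
\end{equation}

\subsection{Elementary integrals}

\begin{lemma}
Let $p>1$, and let $G$ be a real polynomial of degree $n\in\{1,2,3\}$ with leading coefficient $\ell$. With constants depending only on $p$,
\begin{align}
&\int\jb y^{-p}\jb{y-y_0}^{-p}\,dy\lesssim\jb{y_0}^{-p},\label{I1}\\
&\int\big(|G'(y)|+|\ell|^{1/n}\big)\jb{G(y)}^{-p}\,dy\lesssim1,\label{I2}\\
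&\int\Theta^{m-1}\jb\sigma^{-p}\,d\xi\lesssim1\qquad\text{for all }\tau\in\R.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{I1}, one of $|y|$ and $|y-y_0|$ is at least $|y_0|/2$. For the first term of \eqref{I2}, change variables on each interval of monotonicity of $G$. For the second, use $|G(y)|\ge|\ell|\min_i|y-\re y_i|^n$, where the $y_i$ are the roots of $G$. In \eqref{I3}, the region $|\xi|\ge\rho/2$ is covered by \eqref{I2}, since there $\Theta^{m-1}\lesssim|\phi'(\xi)|$. On $|\xi|<\rho/2$ we have $\jb\sigma\sim\rho^m$, and the contribution is $O(\rho^{m-mp})$.
\end{proof}

\section{\textbf{The Boundary Operator on $\R^+$ and $\R^-$}}\label{s3}

Let $z=1+i\tau$, with principal branches for its powers. The equation $Le^{it\tau+rx}=0$ has $m$ roots $r$, all of modulus $\rho$. Those for which $e^{rx}$ decays on $J$ are
\begin{equation}\label{roots}
\begin{array}{ll}
r=\mp e^{-i\pi/4}z^{1/2}&\quad(m=2,\ J=\R^\pm),\\[2pt]
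r=-z^{1/3}&\quad(m=3,\ J=\R^+),\\[2pt]
r_1=e^{i\pi/3}z^{1/3},\quad r_2=e^{-i\pi/3}z^{1/3}&\quad(m=3,\ J=\R^-).
\end{array}
\end{equation}
Their number $d\in\{1,2\}$ is the number of boundary conditions. Each is holomorphic in $\im\tau<1$ and satisfies $\pm\re r<0$ there. By the Paley--Wiener theorem, if $\eta\in H^\nu(\R)$ vanishes for $t<0$, then this property is preserved when $\widehat\eta$ is multiplied by a power of $z$, or by $e^{rx}$ with $x\in J$.

For a root $r$ in \eqref{roots}, define $\mathcal B_r$ by
\begin{equation}\label{K}
\widehat{\mathcal B_r\eta}(\xi,\tau)=K(\xi,\tau)\widehat\eta(\tau),\qquad
K=\frac{\pm1}{i\xi-r}\cdot\frac{i\xi}{r}\Big(\frac{\rho\mp r}{\rho\mp i\xi}\Big)^4 .
\end{equation}
By partial fractions in $i\xi$, the kernel $K$ equals $\pm(i\xi-r)^{-1}$ plus a combination of $(\rho\mp i\xi)^{-j}$, $1\le j\le4$. The first term is the Fourier transform of $\chi_J(x)e^{rx}$. The others are transforms of functions that vanish on $J$. Therefore
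\begin{equation}\label{exp}
\mathcal F_t\mathcal B_r\eta(x,\tau)=e^{rx}\,\widehat\eta(\tau)\qquad\text{for }x\in J.
\end{equation}

\begin{lemma}\label{bdry}
Let $\eta\in H^{\nu_0}(\R)$ and $B=\mathcal B_r\eta$. Then $LB=0$ on $J\times\R$. If $\eta$ vanishes for $t<0$, so does $B|_{J\times\R}$. Moreover:
\begin{enumerate}
\item[(a)] \textbf{(time traces)} $\partial_x^jB\in C_b(\overline J;H^{\nu_j}(\R))$, and its value at $x=0$ has Fourier transform $r^j\widehat\eta$;
\item[(b)] \textbf{(Bourgain spaces)} $\|B\|_{Z_m}\lesssim\|\eta\|_{H^{\nu_0}}$;
\item[(c)] \textbf{(space traces)} $\|B\|_{C_b(\R;H^q(J))}\lesssim\|\eta\|_{H^{\nu_0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions and (a) follow from \eqref{exp}, the Paley--Wiener theorem and dominated convergence.

(b) The number $|1+i\sigma|$ is the product of $|i\xi-r'|$ over all $m$ roots $r'$. Thus $\jb\sigma\lesssim|i\xi-r|\,\Theta^{m-1}$, and
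\[
|K|\lesssim\jb\sigma^{-1}|\xi|\,\rho^3\,\Theta^{m-5}.
\]
Since $\jb\xi^q|\xi|\le\Theta^{q+1}$ and $m\nu_0<3$, this gives
\[
\jb\xi^q\jb\sigma^b|K|\lesssim\rho^3\Theta^{m\nu_0-3}\,\Theta^{\frac{m-1}2}\jb\sigma^{-c}\le\rho^{m\nu_0}\,\Theta^{\frac{m-1}2}\jb\sigma^{-c}.
\]
By \eqref{I3}, the $L^2_\xi$ norm of the right side is $O(\rho^{m\nu_0})$, which bounds $B$ in $X_m^{q,b}$. For $|\xi|\le1$ we have $\jb\sigma\sim\rho^m$, so $\jb\sigma^c|K|\lesssim\rho^{mc-2}\le1\le\rho^{m\nu_0}$. This bounds $\Pi B$ in $X_m^{q,c}$.

(c) We prove this for every $q\in[-1,2]$. By density and translation in time, it suffices to bound $B(\cdot,0)$ when $\widehat\eta\in C_c^\infty$. Then $B$ is smooth and rapidly decreasing on $\overline J\times\R$.

Let $q=0$. The function $2\re(\overline BPB)$ is the $x$-derivative of $2\im(\overline BB_x)$ if $m=2$, and of $2\re(\overline BB_{xx})-|B_x|^2$ if $m=3$. Integrating $\re(\overline BLB)=0$ over $J\times(-\infty,0)$, we get
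\[
\|B(\cdot,0)\|_{L^2(J)}^2\lesssim\sum_{j+l=m-1}\Big|\int_{-\infty}^0\partial_x^jB(0,t)\,\overline{\partial_x^lB(0,t)}\,dt\Big| .
\]
Here $\nu_j=-\nu_l$ and $|\nu_j|\le\frac13$. By (a) and Lemma \ref{sob}(a), the sum is $O(\|\eta\|_{H^{\nu_0}}^2)$.

Now let $\widehat{\eta_j}=r^j\widehat\eta$. On $J$ we have $\partial_x^jB=\mathcal B_r\eta_j$ for $j=1,2$, and $B=\partial_x\mathcal B_r\eta_{-1}$. So the case $q=0$ implies the cases $q=2$ and $q=-1$, and Lemma \ref{sob}(b) gives the rest.
\end{proof}

\section{\textbf{The Inhomogeneous Linear Problem}}\label{s4}

Let $L^{-1}$ be the Fourier multiplier $(1+i\sigma)^{-1}$.

\begin{lemma}\label{res}
For $F\in\N_m$ and $0\le j\le m-2$,
\[
\|L^{-1}F\|_{Z_m}+\|L^{-1}F\|_{C_b(\R_t;H^q(\R))}+\|\partial_x^jL^{-1}F\|_{C_b(\R_x;H^{\nu_j}(\R))}\lesssim\|F\|_{\N_m}.
\]
If $F$ vanishes for $t<0$, then $L^{-1}F$ vanishes for $t\le0$.
\end{lemma}

\begin{proof}
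Since $b+c=1$, the operator $L^{-1}$ maps $\N_m$ into $X_m^{q,c}$. This space embeds in $Z_m$ and, as $c>\frac12$, in $C_b(\R;H^q)$.

Since $2j\le m-1$, we have $\xi^{2j}\le\rho^{2j-m+1}\Theta^{m-1}$. The Cauchy--Schwarz inequality and \eqref{I3} give
\[
\rho^{m\nu_j}\int|\xi|^j\jb\sigma^{-1}|\widehat F|\,d\xi\lesssim\rho^q\,\|\jb\sigma^{-b}\widehat F\|_{L^2_\xi}.
\]
Take the $L^2_\tau$ norm and use $\rho^q\lesssim W_m$. This proves the third bound; continuity in $x$ follows by dominated convergence.

Finally, if $w=L^{-1}F$ solves $Lw=0$ for $t<0$, then $\|w(t)\|_{H^q}=e^{t'-t}\|w(t')\|_{H^q}$ for $t'<t\le0$. Let $t'\to-\infty$.
\end{proof}

\begin{proposition}\label{lin}
Let $w_0\in H^q(J)$ and $g_j\in H^{\nu_j}(\R^+)$ for $0\le j<d$, with $g_0(0)=w_0(0)$ if $q>\frac12$. Let $F\in\N_m$ vanish for $t<0$. There is $w=\mathcal S_m(w_0,(g_j);F)$, depending linearly on these data, such that
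\[
Lw=F\ \text{ on }J\times\R^+,\qquad w(\cdot,0)=w_0\ \text{ on }J,\qquad\partial_x^jw(0,\cdot)=g_j\ \text{ on }\R^+ .
\]
It satisfies $\partial_x^jw\in C_b(\overline J;H^{\nu_j}(\R))$ for $j<d$, and
\[
\|w\|_{Z_m}+\|w\|_{C_b(\R;H^q(J))}\lesssim\|w_0\|_{H^q(J)}+\sum_{j<d}\|g_j\|_{H^{\nu_j}(\R^+)}+\|F\|_{\N_m}.
\]
\end{proposition}

\begin{proof}
Put
\[
w_1=e^{-|t|}e^{-tP}Ew_0+L^{-1}F=L^{-1}(F_0+F),\qquad F_0=2\chi_{\{t<0\}}e^{t}e^{-tP}Ew_0 .
\]
By \eqref{incl}, $\|F_0\|_{\N_m}\lesssim\|w_0\|_{H^q(J)}$. So Lemma \ref{res} provides all the required bounds for $w_1$. It also shows that $w_1(\cdot,0)=Ew_0$, and clearly $Lw_1=F$ for $t>0$.

Let $e_j$ be the extension by zero of $g_j-\partial_x^jw_1(0,\cdot)|_{\R^+}$. We claim that Lemma \ref{sob}(a) bounds $e_j$ in $H^{\nu_j}(\R)$. Indeed, $|\nu_j|<\frac12$ unless $j=0$ and $q>\frac12$. In that case $\frac12<\nu_0<1$, the function $w_1$ is continuous, and $w_1(0,0)=w_0(0)=g_0(0)$.

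If $d=1$, take $w=w_1+\mathcal B_re_0$. If $d=2$, take $w=w_1+\mathcal B_{r_1}\eta_1+\mathcal B_{r_2}\eta_2$, where
\[
\widehat{\eta_1}=\frac{r_2\widehat{e_0}-\widehat{e_1}}{r_2-r_1},\qquad\widehat{\eta_2}=\frac{\widehat{e_1}-r_1\widehat{e_0}}{r_2-r_1}.
\]
Then $\eta_1+\eta_2=e_0$ and $r_1\widehat{\eta_1}+r_2\widehat{\eta_2}=\widehat{e_1}$. Since $r_1$, $r_2$ and $r_2-r_1$ are nonzero constant multiples of $z^{1/3}$, both $\eta_1$ and $\eta_2$ are bounded in $H^{\nu_0}(\R)$ and vanish for $t<0$. Lemma \ref{bdry} completes the proof. Note that the correction vanishes on $J$ at $t=0$ by its continuity in time.
\end{proof}

\section{\textbf{Nonlinear Estimates}}\label{s5}

All products below are pointwise products. Indeed, $X_2^{s,a}\subset L^4(\R^2)$ by the proof of Lemma \ref{cubic}, and $X_3^{k,a}\subset L^2_{\rm loc}(\R^2)$. To see the latter, note that $\jb\xi^{-k}\jb\sigma^{-a}$ is bounded in $L^{8/3}_\xi$ by \eqref{I3}, since $k>-\frac34$ and $a>\frac38$. The Minkowski, Hausdorff--Young and H\"older inequalities then give
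\[
\|v\|_{L^8_xL^2_t}\lesssim\|\widehat v\|_{L^2_\tau L^{8/7}_\xi}\lesssim\|v\|_{X_3^{k,a}} .
\]
It therefore suffices to prove the estimates for functions whose Fourier transforms are bounded and compactly supported.

\subsection{The cubic term}

\begin{lemma}\label{cubic}
$\|u_1\overline{u_2}u_3\|_{\N_2}\lesssim\prod_{j=1}^3\|u_j\|_{X_2^{s,a}}$.
\end{lemma}

\begin{proof}
Strichartz's inequality $\|e^{it\partial_x^2}u_0\|_{L^6(\R^2)}\lesssim\|u_0\|_{L^2}$ implies $X_2^{0,p}\subset L^6$ for $p>\frac12$; see \cite[Chapter 2]{Ta2}. Interpolation with $X_2^{0,0}=L^2$ gives $X_2^{0,a}\subset L^4$, as $a>\frac38$. Interpolation with the Sobolev embedding $X_2^{1/3,1/3}\subset L^6$ gives $X_2^{s,a}\subset L^6$ for $s>0$, as $a>\frac12-\frac s6$.

By \eqref{W}, $W_2\jb\sigma^{-b}\lesssim\jb\xi^s\jb\sigma^{-a}+1$, and the last term can be omitted if $s=0$. For the first term, replace each $\widehat{u_j}$ by its modulus and use $\jb{\xi_1+\xi_2+\xi_3}^s\le\prod\jb{\xi_j}^s$. Then apply duality and H\"older's inequality with four factors in $L^4$. For the second term, use $\|u_1\overline{u_2}u_3\|_{L^2}\le\prod\|u_j\|_{L^6}$.
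\end{proof}

\subsection{The quadratic terms}

\begin{proposition}\label{coup}
The coupling terms satisfy
\begin{enumerate}
\item[(a)] $\|uv\|_{\N_2}\lesssim\|u\|_{X_2^{s,a}}\|v\|_{X_3^{k,a}}$,
\item[(b)] $\|(u_1\overline{u_2})_x\|_{\N_3}\lesssim\|u_1\|_{X_2^{s,a}}\|u_2\|_{X_2^{s,a}}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{kdv}
If $\Pi v_1=v_1$ or $\Pi v_2=0$, then $\|(v_1v_2)_x\|_{\N_3}\lesssim\|v_1\|_{Z_3}\|v_2\|_{X_3^{k,a}}$.
\end{proposition}

Both are deduced from one lemma. Let $\Gamma$ be the set of $(\xi_j,\tau_j)_{j=1}^3$ with $\sum\xi_j=\sum\tau_j=0$, with Lebesgue measure in any two of the three pairs. Consider two triples of phases:
\[
{\rm(S)}\quad(\phi_1,\phi_2,\phi_3)=(-\xi^2,\xi^2,\xi^3),\qquad\qquad{\rm(K)}\quad\phi_1=\phi_2=\phi_3=\xi^3 .
\]
Put $\sigma_j=\tau_j-\phi_j(\xi_j)$ and $\Omega=\sum\phi_j(\xi_j)=-\sum\sigma_j$. For $\{i,j,l\}=\{1,2,3\}$ define
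\[
\mu_j=|\phi_i'(\xi_i)-\phi_l'(\xi_l)|+\begin{cases}1&\text{in case (S)},\\ \jb{\xi_j}^{1/2}&\text{in case (K)},\end{cases}
\qquad\qquad Q=\sum_{j=1}^3\mu_j\jb{\sigma_j}.
\]
Clearly
\begin{equation}\label{Q}
Q\ge\max_j\jb{\sigma_j},\qquad Q\ge\max_j\mu_j,\qquad Q\ge|\Omega|\min_j\mu_j .
\end{equation}
Call $H\ge0$ \emph{admissible} if $\int_\Gamma H\prod_j\psi_j(\xi_j,\tau_j)\lesssim\prod_j\|\psi_j\|_{L^2}$ for all $\psi_j\ge0$.

\begin{lemma}\label{key}
The functions $Q^{1/2}\prod_j\jb{\sigma_j}^{-c}$ and $Q^\theta\prod_j\jb{\sigma_j}^{-a}$ are admissible.
\end{lemma}

\begin{proof}
Since $\jb{\sigma_j}\le Q$ and $\theta+3(c-a)=\frac12$, the second function is bounded by the first. The first is at most $\sum_j\mu_j^{1/2}\jb{\sigma_i}^{-c}\jb{\sigma_l}^{-c}$, so we consider one term of this sum.

By the Cauchy--Schwarz inequality, $H$ is admissible if, when one of the three pairs of variables is fixed, the integral of $H^2$ over the remaining variables is uniformly bounded.

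Fix $(\xi_j,\tau_j)$ with $\xi_j\ne0$. Then
\[
G(\xi_i):=\tau_j+\phi_i(\xi_i)+\phi_l(-\xi_j-\xi_i)=-(\sigma_i+\sigma_l)
\]
is a polynomial with $G'=\phi_i'(\xi_i)-\phi_l'(\xi_l)$. Its degree $n$ and leading coefficient $\ell$ satisfy
\[
(n,|\ell|)=\begin{cases}(2,3|\xi_j|)&\text{in case (K)},\\(3,1)&\text{in case (S)},\ j=1,2,\\(1,2|\xi_3|)&\text{in case (S)},\ j=3.\end{cases}
\]
In every case $\mu_j\lesssim|G'|+|\ell|^{1/n}+\chi_{\{|\xi_j|\le1\}}$. Hence our term is $\lesssim H_1+H_2$, with
\[
H_1=\big(|G'|+|\ell|^{1/n}\big)^{1/2}\jb{\sigma_i}^{-c}\jb{\sigma_l}^{-c},\qquad H_2=\chi_{\{|\xi_j|\le1\}}\jb{\sigma_l}^{-c}.
\]
By \eqref{I1} and \eqref{I2}, $\iint H_1^2\,d\tau_i\,d\xi_i\lesssim1$. Fixing $(\xi_i,\tau_i)$ instead, we have $\iint H_2^2\,d\tau_j\,d\xi_j\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{coup}}
We use case (S) and write $\lambda=\jb{\xi_3}$. Here
\[
\Omega=\xi_3(\xi_3^2+\xi_1-\xi_2),\quad\mu_1=1+|3\xi_3^2-2\xi_2|,\quad\mu_2=1+|3\xi_3^2+2\xi_1|,\quad\mu_3\ge\lambda .
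\]
The identity $4\xi_3^2=(3\xi_3^2-2\xi_2)+(3\xi_3^2+2\xi_1)-2\Omega/\xi_3$ and \eqref{Q} show that
\begin{equation}\label{Q2}
Q\gtrsim\lambda^2 .
\end{equation}
By duality and $b>a$, each estimate follows from the admissibility of $A\prod\jb{\sigma_j}^{-a}$, for a multiplier $A$ written below. By Lemma \ref{key}, it suffices to check that $A\lesssim Q^\theta$. The comparisons of exponents all come from \eqref{theta}.

(a) Assign the indices $1,2,3$ to $u$, the test function and $v$. By \eqref{W} and \eqref{Q2},
\[
A=\frac{W_2(\xi_2,\tau_2)}{\jb{\xi_1}^s\lambda^k}\lesssim\lambda^{\kappa}\big(\lambda^s+\jb{\sigma_2}^{s/2}\big)\lesssim Q^{(s+\kappa)/2}\le Q^\theta .
\]

(b) Assign the indices $1,2,3$ to $u_1$, $\overline{u_2}$ and the test function. By \eqref{W} and $\lambda\le\jb{\xi_1}\jb{\xi_2}$,
\[
A=\frac{|\xi_3|W_3(\xi_3,\tau_3)}{\jb{\xi_1}^s\jb{\xi_2}^s}\lesssim\frac{\lambda^{1+k}}{\jb{\xi_1}^s\jb{\xi_2}^s}+\chi_{\{\jb{\sigma_3}\gtrsim\lambda^3\}}\lambda^{1-s}\jb{\sigma_3}^{k_+/3}=:A_1+A_2 .
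\]
Since $k_+\le3\theta$ and $1-s+k_+\le4\theta$,
\[
A_2\lesssim\lambda^{1-s+k_+-3\theta}\jb{\sigma_3}^\theta\le(\lambda\jb{\sigma_3})^\theta\le Q^\theta .
\]
For $A_1$ we may assume $|\xi_3|\ge4$. If $|\xi_1|,|\xi_2|\le\xi_3^2/3$, then $|\Omega|\gtrsim\lambda^3$ and $\min\mu_j\gtrsim\lambda$. Thus $Q\gtrsim\lambda^4$ and $A_1\le\lambda^{1+k-s}\lesssim Q^\theta$. Otherwise both $|\xi_1|$ and $|\xi_2|$ are at least $\xi_3^2/12$, and $A_1\lesssim\lambda^{1+k-4s}\lesssim Q^\theta$ by \eqref{Q2}.\qed

\subsection{Proof of Proposition \ref{kdv}}
We use case (K), with the indices $1,2,3$ for $v_1$, $v_2$ and the test function. Let $M=\max|\xi_j|$ and $N=\min|\xi_j|$, and put $\Gamma_0=\{|\xi_1|\le1,\ M>4\}$. By hypothesis we only integrate where $|\xi_1|\le1$ or $|\xi_2|>1$. We claim that on this set
\begin{equation}\label{claim}
A:=\frac{|\xi_3|W_3(\xi_3,\tau_3)}{\jb{\xi_1}^k\jb{\xi_2}^k}\lesssim Q^\theta+M\chi_{\Gamma_0}.
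\end{equation}

This suffices. The term $Q^\theta$ is handled by Lemma \ref{key} as before. On $\Gamma_0$, the norm of $Z_3$ supplies the weight $\jb{\sigma_1}^{-c}$. There we also have $\mu_2,\mu_3\gtrsim M^2$, so $Q^{1/2}\gtrsim M\jb{\sigma_2}^{1/4}\jb{\sigma_3}^{1/4}$. Since $a+\frac14\ge c$,
\[
M\chi_{\Gamma_0}\jb{\sigma_1}^{-c}\jb{\sigma_2}^{-a}\jb{\sigma_3}^{-a}\lesssim Q^{1/2}\prod_j\jb{\sigma_j}^{-c},
\]
and the right side is admissible.

We now prove \eqref{claim}. If $k>0$, then \eqref{W} gives $A\lesssim|\xi_3|+\jb{\sigma_3}^{\max\{1,k\}/3}\le|\xi_3|+Q^\theta$, which reduces the claim to the case $k=0$. So let $k=-\kappa\le0$. Then $W_3\le2$, and $A\lesssim1$ if $M\le4$. Assume $M>4$.

The numbers $|\xi_j|$ are $N\le M-N\le M$. Hence $|\Omega|=3|\xi_1\xi_2\xi_3|\sim M^2N$, and the three differences $|\xi_i^2-\xi_l^2|$ are
\[
M(M-2N),\qquad N(2M-N),\qquad M^2-N^2 .
\]
The last is at least $\frac34M^2$ and is the sum of the other two. So at least two of the $\mu_j$ are $\gtrsim M^2$. Moreover, $\min\mu_j\gtrsim MN$ if $N\le M/4$, and $\min\mu_j\gtrsim M^{1/2}$ otherwise. By \eqref{Q},
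\begin{equation}\label{Q3}
Q\gtrsim M^3N^2\quad\text{if }N\le M/4,\qquad\qquad Q\gtrsim M^{7/2}\quad\text{if }N>M/4 .
\end{equation}

\noindent\textbf{Case 1: $|\xi_3|\le M/4$.} Then $N=|\xi_3|$, and
\[
A\lesssim NM^{2\kappa}\le N^{2\theta}M^{1-2\theta+2\kappa}\le(M^3N^2)^\theta\lesssim Q^\theta .
\]

\noindent\textbf{Case 2: $|\xi_3|>M/4$ and $|\tau_3|>|\xi_3|^3/8$.} Now $W_3\lesssim M^{-\kappa}$. If $N>M/4$, then $A\lesssim M^{1+\kappa}\lesssim Q^\theta$ by \eqref{Q3}. Otherwise $N=\min\{|\xi_1|,|\xi_2|\}$ and $A\lesssim M\jb N^\kappa$. For $N>1$ this is $\lesssim(M^3N^2)^\theta\lesssim Q^\theta$. For $N\le1$ the support hypothesis forces $|\xi_1|\le1$, so $A\lesssim M\chi_{\Gamma_0}$.

\smallskip
\noindent\textbf{Case 3: $|\xi_3|>M/4$ and $|\tau_3|\le|\xi_3|^3/8$.} Then $|\sigma_3|\gtrsim M^3$. Since $|\xi_1^3+\xi_2^3|\ge|\xi_3|^3/4$, we also have $|\sigma_1+\sigma_2|=|\tau_3+\xi_1^3+\xi_2^3|\gtrsim M^3$. So two of the three $\jb{\sigma_j}$ are $\gtrsim M^3$, while two of the three $\mu_j$ are $\gtrsim M^2$. Some index has both properties, whence $Q\gtrsim M^5$ and $A\lesssim M^{1+2\kappa}\lesssim Q^\theta$.\qed

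\section{\textbf{Proof of the Main Result}}\label{s6}

Let $0<T\le1$, and let $Z$ be the real Banach space of pairs $U=(u,v)\in Z_2\times Z_3$ with $v$ real. For $0<t<T$, the system \eqref{sys} reads $Lu=F_2(U)$, $Lv=F_3(U)$, with $m=2$ and $m=3$ respectively, where
\[
F_2(U)=\chi_T\big(u-i\alpha uv-i\beta|u|^2u\big),\qquad F_3(U)=\chi_T\big(v+\gamma(|u|^2)_x-\tfrac12(v^2)_x\big).
\]
Each term comes from a real multilinear map of degree at most three on $Z$, with values in $\N_2$ or $\N_3$ and norm $O(T^\varepsilon)$. For the linear terms this follows from \eqref{incl} and \eqref{cut}. For the cubic and coupling terms, put $\chi_T$ on one factor, and combine \eqref{cut} for $p=a$ with Lemma \ref{cubic} and Proposition \ref{coup}. For the remaining term, write
\[
\chi_T\,v\tilde v=(\Pi v)(\chi_T\tilde v)+\tilde v\,\big(\chi_T(1-\Pi)v\big).
\]
Since $\chi_T$ commutes with $\Pi$, Proposition \ref{kdv} applies to both products. In each of them the cutoff falls on the second factor, where \eqref{cut} gains $T^\varepsilon$.

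For data $D\in\mathscr H^{s,k}_\pm$ define
\[
\Lambda_D(U)=\Big(\mathcal S_2\big(u_0,f;F_2(U)\big),\ \re\mathcal S_3\big(v_0,\mathbf g;F_3(U)\big)\Big),
\]
where $\mathbf g=g$ on $\R^+$ and $\mathbf g=(g,h)$ on $\R^-$. Taking the real part does no harm: the operator $L$ for $m=3$, the data and $F_3(U)$ are real, and conjugation is an isometry of $Z_3$.

Let $Y=C([0,T];H^s(J)\times H^k(J))$. By Proposition \ref{lin} there is a constant $C$ such that, whenever $\|U\|_Z,\|U'\|_Z\le R'$,
\begin{equation}\label{contr}
\|\Lambda_D(U)-\Lambda_{D'}(U')\|_{Z\cap Y}\le C\|D-D'\|+CT^\varepsilon(1+R')^2\|U-U'\|_Z .
\end{equation}
Also $\Lambda_0(0)=0$. Take $R'=2CR$, and choose $T$ with $CT^\varepsilon(1+R')^2\le\frac12$. For $\|D\|\le R$, the map $\Lambda_D$ is then a contraction of the closed ball of radius $R'$ in $Z$.

Let $U_D$ be its fixed point. By Proposition \ref{lin}, $U_D$ belongs to $Y$, solves \eqref{sys} on $J\times(0,T)$, and takes the initial and boundary values in the stated sense. Finally, \eqref{contr} yields $\|U_D-U_{D'}\|_{Z\cap Y}\le2C\|D-D'\|$. This proves Theorem \ref{main}.\qed

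\end{document}
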